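\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,bm}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bA}{\bm A}\newcommand{\bB}{\bm B}\newcommand{\bC}{\bm C}
\newcommand{\bD}{\bm D}\newcommand{\bE}{\bm E}\newcommand{\bH}{\bm H}
\newcommand{\bI}{\bm I}\newcommand{\bK}{\bm K}\newcommand{\bM}{\bm M}
\newcommand{\bN}{\bm N}\newcommand{\bO}{\bm O}\newcommand{\bR}{\bm R}
\newcommand{\bW}{\bm W}\newcommand{\bX}{\bm X}\newcommand{\bY}{\bm Y}
\newcommand{\bS}{\bm\Sigma}\newcommand{\bOm}{\bm\Omega}
\newcommand{\bu}{\bm u}\newcommand{\bg}{\bm g}\newcommand{\bv}{\bm v}
\newcommand{\uX}{\underline{\bm X}}\newcommand{\uY}{\underline{\bm Y}}
\newcommand{\uS}{\underline{\bm\Sigma}}\newcommand{\uOm}{\underline{\bm\Omega}}
\newcommand{\uQ}{\underline{\bm Q}}\newcommand{\uE}{\underline{\bm E}}
\newcommand{\cX}{\mathcal X}\newcommand{\cK}{\mathcal K}
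\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Quadratic Transform and WMMSE Converge Linearly for Almost Every Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quadratic transform for fractional programming (FP), which includes the weighted minimum mean square error (WMMSE) algorithm, has an $O(1/k)$ bound on its objective error near an optimum with a negative definite Hessian. This paper determines its order of convergence from an arbitrary starting point, with no condition on the Hessian. First, on every instance the objective approaches its limit at the rate $O(k^{-1-\delta})$ for some $\delta>0$. No $\delta>0$ works for all instances, even in single-antenna power control. Second, for every channel and almost every noise covariance, the convergence is linear from every starting point. In particular, it is linear with probability one under Rayleigh fading. This holds for any numbers of cells, antennas and data streams, and under general power constraints. Third, for almost every channel, the inverse-free variant of the method converges linearly whenever its limit is a local optimum. The proofs exploit the fact that the noise covariance enters the transformed objective linearly.
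\end{abstract}

\begin{IEEEkeywords}
Fractional programming (FP), weighted minimum mean square error (WMMSE), linear convergence, \L ojasiewicz inequality.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{M}{any} beamforming problems maximize a weighted sum of traces, or of log-determinants, built from the matrix ratios
\begin{equation*}
(\bA_i\bX_i)^\hh\Bigg(\bS_i+\sum_{j=1}^n\bB_{ij}\bX_j\bX_j^\hh\bB_{ij}^\hh\Bigg)^{-1}(\bA_i\bX_i).
\end{equation*}
Here $\bX_i$ is a beamformer, $\bA_i$ and $\bB_{ij}$ are channels, and $\bS_i$ is a noise covariance. The quadratic transform \cite{FP1,FP2,matrixFP} treats these problems by alternating between the beamformers and a set of auxiliary variables. For the weighted sum rate it gives the WMMSE algorithm \cite{Christensen,Shi}. The subject of this paper is the order of convergence of that iteration.

\subsection{Motivation}

Shen, Zhao, Chen, Zhang, and Cheng \cite{AQT} proved that the objective error after $k$ iterations is $O(1/k)$, both for the conventional quadratic transform and for an inverse-free variant. They also gave an $O(1/k^2)$ bound for an extrapolated version. Their analysis confines the iterates to a small ball around a local optimum with a negative definite Hessian. In beamforming, however, the starting point is usually far from any optimum, and phase rotations prevent the Hessian from being negative definite (Remark~\ref{rem:hessian}). Three questions follow.
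\begin{itemize}\it
\item Which rate holds without conditions on the starting point or on the limit?
\item Is $1/k$ the right order in the worst case?
\item Which rate holds on a typical channel?
\end{itemize}
The answers are, respectively: a power of $1/k$ larger than one; yes, as far as the exponent is concerned; and a linear rate.

\subsection{Literature Review}

The stationarity of the limit points of WMMSE is shown in \cite{Shi,BSUM}. The inverse-free variant and its interpretation as a gradient projection come from \cite{MMplus,AQT}. The closest work after \cite{AQT} is that of Shao, Ma, Liu, and Xu \cite{Shao}. For single-antenna receivers, they prove that WMMSE and related methods find an $\epsilon$-stationary point in $O(1/\epsilon^2)$ iterations, with explicit constants. Zhu, Chang, and Shen \cite{Spectral} bound the one-step gain of a low-rank variant relative to that of WMMSE. Khan \cite{Khan} and Shen \cite{EFP} construct tighter surrogates by a Legendre transform in the interference-plus-noise term. Our argument uses the same pairing of the noise covariance with the auxiliary variables. To our knowledge, linear convergence of WMMSE from every starting point for almost every channel has not been proved before.

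Deriving rates from a \L ojasiewicz inequality is a standard technique \cite{BDL,AB}, and our first result is an application of it. Linear convergence requires the exponent $1/2$ in that inequality. Drusvyatskiy, Ioffe, and Lewis \cite{DIL} showed that a generic \emph{linear} perturbation makes the critical points of a semialgebraic problem nondegenerate, and this idea motivates our approach. Their result does not apply directly. The noise perturbs the objective only through the products $\bY_i\bY_i^\hh$ of auxiliary variables. It cannot remove the unitary symmetry, and $\bY_i$ loses rank when a data stream is switched off. Rules for transferring a known exponent through a factorization or a symmetry are given in \cite{Hadamard,Josz}. Here the exponent is not known in advance.

\subsection{Main Results}

The first part concerns all instances. Both the conventional and the inverse-free method have an objective error of $O(k^{-1-\delta})$ from any starting point (Proposition~\ref{prop:all}). For every $N\ge2$, there is a network of $2N+1$ single-antenna links on which the error is $\Theta(k^{-N/(N-1)})$ (Proposition~\ref{prop:slow}). Hence one is the best exponent valid for all instances.

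The second part is the main result. For every channel and almost every noise covariance, the conventional quadratic transform and WMMSE converge linearly from every starting point (Proposition~\ref{prop:generic}). The same holds for every noise covariance and almost every channel (Corollary~\ref{cor:channel}). Without any extrapolation, the error is then eventually below both bounds of \cite{AQT}. Moreover, all but $O(\log(1/\epsilon))$ iterates are $\epsilon$-stationary, which improves the dependence on $\epsilon$ in \cite{Shao}.

The third part concerns the inverse-free method. For almost every channel, it converges linearly whenever its limit is a local optimum, and in a single cell it does so whatever the limit (Proposition~\ref{prop:NQT}).

These results have two limitations. Unlike the constants in \cite{AQT,Shao}, ours are not explicit. Also, the error is measured from the limit of the objective, which is a stationary value and need not be the global maximum.

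\subsection{Paper Organization and Notation}

Section~\ref{sec:prob} states the problem, and Section~\ref{sec:QT} recalls the algorithms. Section~\ref{sec:conv} contains the first two parts, and Section~\ref{sec:NQT} the third. The longer proofs are in the appendices.

An underlined letter denotes a collection, e.g., $\uX=(\bX_1,\ldots,\bX_n)$. We use the inner product $\langle\bA,\bB\rangle=\Re\tr(\bA^\hh\bB)$, summed over a collection, with the associated norm $\|\cdot\|$ and gradient $\nabla$. The Euclidean projection onto $\cX$ is $\mathcal P_\cX$. The letters $c$ and $C$ denote positive constants that may depend on the instance but not on the starting point. ``Almost every'' refers to Lebesgue measure.

\section{Problem Statement}\label{sec:prob}

There are $n$ links. Link $i$ has a variable $\bX_i\in\mathbb C^{d_i\times m_i}$, a weight $\omega_i>0$, channels $\bA_i\in\mathbb C^{\ell_i\times d_i}$ and $\bB_{ij}\in\mathbb C^{\ell_i\times d_j}$, and a noise covariance $\bS_i\succ\bm0$. Put
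\begin{align*}
\bR_i&=\bS_i+\sum_{j=1}^n\bB_{ij}\bX_j\bX_j^\hh\bB_{ij}^\hh,\\
\bM_i&=(\bA_i\bX_i)^\hh\bR_i^{-1}(\bA_i\bX_i).
\end{align*}
The problem is to maximize, over $\uX\in\cX$, the function
\begin{equation}\label{fo}
f_o(\uX)=\begin{cases}\sum_i\omega_i\tr\bM_i&\text{(ratio case)},\\[2pt]
\sum_i\omega_i\log\det(\bI+\bM_i)&\text{(log case)}.\end{cases}
\end{equation}
Throughout, $\cX$ is nonempty, compact, convex and semialgebraic. We say that $\cX$ is given by \emph{power constraints} if it is defined by finitely many inequalities
\begin{equation}\label{power}
\sum_i\tr(\bX_i^\hh\bC_{ri}\bX_i)\le P_r,
\end{equation}
where $\bC_{ri}\succeq\bm0$, $\sum_r\bC_{ri}\succ\bm0$ and $P_r>0$. Sum-power and per-antenna constraints have this form. So do the \emph{per-BS constraints} $\sum_{i:b(i)=b}\|\bX_i\|^2\le P_b$, where $b(i)$ is the base station (BS) serving link $i$.

A \emph{cellular network} has per-BS constraints and a channel $\bH_{ib}$ from each BS $b$ to each receiver $i$. In this case $\bA_i=\bH_{i,b(i)}$, $\bB_{ii}=\bm0$, and $\bB_{ij}=\bH_{i,b(j)}$ for $j\ne i$.

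A point $\uX\in\cX$ is stationary if $\langle\nabla f_o(\uX),\uX'-\uX\rangle\le0$ for all $\uX'\in\cX$. Let $\cV$ be the set of values of $f_o$ at stationary points, and let $\Delta(t)=\dist(t,\cV)$.

\section{Quadratic Transform}\label{sec:QT}

\subsection{Preliminary}

The transformed objective \cite{FP2,matrixFP} can be written as
\begin{equation}\label{fq}
f_q(\uX,\bu)=\sum_i\omega_i\big[\phi_i-\tr(\bY_i^\hh\bR_i\bY_i)\big].
\end{equation}
In the ratio case, $\bu=\uY$ and $\phi_i=2\langle\bY_i,\bA_i\bX_i\rangle$; we set $\bOm_i=\bI$ for convenience. In the log case, $\bu=(\uY,\uOm)$ with $\bOm_i\succ\bm0$, and
\begin{equation*}
\phi_i=2\log\det\bOm_i+m_i-\|\bOm_i-\bY_i^\hh\bA_i\bX_i\|^2.
\end{equation*}
In both cases $f_o(\uX)=\max_{\bu}f_q(\uX,\bu)$. The maximizer $\cU(\uX)$ is given by $\bY_i=\bR_i^{-1}\bA_i\bX_i$ in the ratio case, and by
\begin{align*}
\bOm_i&=(\bI+\bM_i)^{1/2},\\
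\bY_i&=(\bR_i+\bA_i\bX_i\bX_i^\hh\bA_i^\hh)^{-1}\bA_i\bX_i\bOm_i
\end{align*}
in the log case. The latter formulas imply
\begin{equation}\label{own}
\bX_i^\hh\bA_i^\hh\bY_i=\bOm_i-\bOm_i^{-1}.
\end{equation}
The terms of $f_q$ that involve $\uX$ are
\begin{equation}\label{fqX}
\sum_i\big[2\omega_i\langle\bX_i,\bA_i^\hh\bY_i\bOm_i\rangle-\tr(\bX_i^\hh\bD_i\bX_i)\big].
\end{equation}
Here $\bD_i=\sum_j\omega_j\bB_{ji}^\hh\bY_j\bY_j^\hh\bB_{ji}$, with the additional term $\omega_i\bA_i^\hh\bY_i\bY_i^\hh\bA_i$ in the log case. We study the first two algorithms of \cite{AQT}.

\emph{Algorithm 1 (conventional quadratic transform).} Set $\bu^k=\cU(\uX^k)$, and let $\uX^{k+1}$ be any maximizer of $f_q(\cdot,\bu^k)$ on $\cX$. In the log case this is WMMSE, with receive filters $\bY_i\bOm_i^{-1}$ and weight matrices $\bOm_i^2$.

\emph{Algorithm 2 (nonhomogeneous quadratic transform).} Let $\uX^{k+1}$ be the maximizer on $\cX$ of
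\begin{multline*}
f_t(\uX|\uX^k)=f_o(\uX^k)+\langle\nabla f_o(\uX^k),\uX-\uX^k\rangle\\-\sum_i\lambda_i^k\|\bX_i-\bX_i^k\|^2.
\end{multline*}
Here $\lambda_i^k\ge\lambda_{\max}(\bD_i)$, with $\bD_i$ evaluated at $\bu^k=\cU(\uX^k)$. We assume that all $\lambda_i^k$ lie in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$.

Write $f^k=f_o(\uX^k)$. We have $f_t(\cdot|\uX^k)\le f_q(\cdot,\bu^k)\le f_o$, with equality at $\uX^k$. Hence $f^k$ increases to a limit $f^\infty$ under either algorithm.

\subsection{Basic Estimates}

Choose $K$ so that $\cU(\cX)$ lies in the compact convex set
\begin{equation*}
\cK=\{\bu:\|\bY_i\|\le K,\ \bI\preceq\bOm_i\preceq K\bI\ \text{for all }i\}.
\end{equation*}
The same $K$ works for all $\uS$ in a compact set of positive definite tuples. In the log case, the second derivative of $f_q$ in a direction $(\dot\uY,\dot\uOm)$ is
\begin{multline*}
-2\sum_i\omega_i\big[\tr(\dot\bY_i^\hh\bR_i\dot\bY_i)+\|\dot\bOm_i-\dot\bY_i^\hh\bA_i\bX_i\|^2\\+\|\bOm_i^{-1/2}\dot\bOm_i\bOm_i^{-1/2}\|^2\big].
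\end{multline*}
In the ratio case only the first term is present. So $f_q$ is uniformly strongly concave in $\bu$ on $\cX\times\cK$. On that set, with $\bg=\nabla_{\bu}f_q$,
\begin{equation}\label{concave}
c\|\bg\|^2\le f_o(\uX)-f_q(\uX,\bu)\asymp\|\bu-\cU(\uX)\|^2,
\end{equation}
where $\asymp$ means equality up to constant factors. This estimate and the strong concavity of $f_t$ give
\begin{equation}\label{increase}
f^{k+1}-f^k\ge\begin{cases}c\|\bu^{k+1}-\bu^k\|^2&\text{for Algorithm 1},\\ \lambda_-\|\uX^{k+1}-\uX^k\|^2&\text{for Algorithm 2}.\end{cases}
\end{equation}
Fix a constant $L$ larger than $\lambda_+$, than every $\lambda_{\max}(\bD_i)$ on $\cK$, and than the spectral norm of $\nabla^2f_o$ on $\cX$. We call $\uX$ \emph{$\epsilon$-stationary} if
\begin{equation*}
r(\uX):=\big\|\mathcal P_\cX\big(\uX+\nabla f_o(\uX)/(2L)\big)-\uX\big\|<\epsilon.
\end{equation*}

\begin{remark}\label{rem:hessian}
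The substitution $(\uX,\uY)\mapsto(t\uX,\uY/t)$ changes only the noise terms of $f_q$. Differentiating at $t=1$ and $\bu=\cU(\uX)$ gives
\begin{equation}\label{radial}
\langle\nabla f_o(\uX),\uX\rangle=2\sum_i\omega_i\tr(\bY_i^\hh\bS_i\bY_i)\ge0.
\end{equation}
Since $f_o(e^{\mathrm i\theta}\uX)$ is constant in $\theta$, the second derivative of $f_o$ in the direction $\mathrm i\uX$ equals the left side of \eqref{radial}. Also, $\uX=\bm0$ minimizes $f_o$. Thus the Hessian of \eqref{fo} is nowhere negative definite.
\end{remark}

\section{Convergence Analysis}\label{sec:conv}

\subsection{Worst-Case Rate}

We first bound the progress of one iteration by the distance from the current value to the nearest stationary value.

\begin{proposition}[Every Instance]\label{prop:all}
The set $\cV$ is finite. There exist $c>0$ and $\alpha\in(0,1)$ such that every step of Algorithm 1 or Algorithm 2 satisfies
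\begin{equation}\label{gain}
f^{k+1}-f^k\ge c\,\Delta(f^k)^{1+\alpha}.
\end{equation}
The following hold for every starting point in $\cX$.
\begin{enumerate}
\item[(a)] $f^\infty\in\cV$ and $f^\infty-f^k=O(k^{-1/\alpha})$.
\item[(b)] For $0<\epsilon<1/2$, at most $C\epsilon^{-\alpha}$ iterates have $\Delta(f^k)\ge\epsilon$, and at most $C\epsilon^{-2\alpha/(1+\alpha)}$ iterates fail to be $\epsilon$-stationary.
\item[(c)] The sequence $\bu^k$ converges, and every limit point of $\uX^k$ is stationary. For Algorithm 2, $\uX^k$ also converges.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

The exponent $1/\alpha$ exceeds one. It can be arbitrarily close to one, even when the limit is the global optimum.

\begin{proposition}[Slow Instances]\label{prop:slow}
For every integer $N\ge2$, there is a sum-rate problem with $2N+1$ single-antenna links, unit weights and unit power budgets with the following property. From suitable starting points, both WMMSE and Algorithm 2 converge to a global optimum, and
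\begin{equation*}
f^\infty-f^k=\Theta\big(k^{-N/(N-1)}\big).
\end{equation*}
\end{proposition}
\begin{IEEEproof}
Define
\begin{equation*}
q(p)=\prod_{j=1}^{2N}(p+j),\quad q_\varepsilon(p)=q(p)-\varepsilon(2-p)\big(p-\tfrac12\big)^{2N}.
\end{equation*}
For small $\varepsilon>0$, the polynomial $q_\varepsilon$ changes sign within distance $1/2$ of each of $-1,\ldots,-2N$. Its remaining root is real and tends to $-\infty$ as $\varepsilon\to0$, as the product of the roots shows. Fix a small $\varepsilon$. Then $q_\varepsilon(p)=\varepsilon\prod_{j=0}^{2N}(p+\beta_j)$ with $\beta_j>j$ for all $j$.

Link $0$ has direct power gain $1$ and noise power $\beta_0$, and it receives no interference. Link $j\ge1$ has direct power gain $\beta_j-j$ and noise power $j$. It is interfered with only by link $0$, through a unit gain. The links $j\ge1$ cause no interference, so full power is optimal for them. With these links at full power and $p=|x_0|^2$, the sum rate is
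\begin{equation*}
\log\frac{p+\beta_0}{\beta_0}+\sum_{j=1}^{2N}\log\frac{p+\beta_j}{p+j}=\log\frac{q_\varepsilon(p)}{\varepsilon\beta_0\,q(p)}.
\end{equation*}
On $[0,1]$ this function has its unique maximum at $p=1/2$, where its derivative has a zero of order exactly $2N-1$.

Start with $x_j=1$ for $j\ge1$, and with a real $x_0$ close but not equal to $1/\sqrt2$. Both algorithms project $x_i+(\partial f_o/\partial x_i)/(2\lambda_i)$ onto the unit disk, where $\lambda_i=D_i>0$ for WMMSE. Hence $x_j$ stays equal to $1$ for $j\ge1$. Near the optimum, $\lambda_0$ is bounded away from $0$ and $\infty$. The error $e_k=x_0^k-1/\sqrt2$ therefore satisfies
\begin{equation*}
e_{k+1}=e_k\big(1-\Theta(e_k^{2N-2})\big).
\end{equation*}
So $e_k^{-(2N-2)}$ increases by $\Theta(1)$ in each step. Finally, $f^\infty-f^k=\Theta(e_k^{2N})=\Theta(k^{-N/(N-1)})$.
\end{IEEEproof}

\subsection{Linear Rate for Almost Every Channel}

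The preceding example needs precisely tuned parameters. The main result shows that this is true of every example of sublinear convergence.

\begin{proposition}[Linear Convergence]\label{prop:generic}
Consider the ratio case or the log case, with arbitrary channels, weights and power constraints. For almost every $\uS$, there exists $c\in(0,1)$ such that every step of Algorithm 1, from any point of $\cX$, satisfies
\begin{equation}\label{linear}
f^{k+1}-f^k\ge c\,\Delta(f^k).
\end{equation}
The following then hold for every starting point in $\cX$.
\begin{enumerate}
\item[(a)] $f^\infty-f^{k+1}\le(1-c)(f^\infty-f^k)$ for all large $k$, and $\bu^k$ converges at a geometric rate.
\item[(b)] For $0<\epsilon<1/2$, all but $C\log(1/\epsilon)$ iterates are $\epsilon$-stationary and satisfy $\Delta(f^k)<\epsilon$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

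The limit may be a saddle point, power constraints may be inactive, streams may be switched off, and the transmit subproblem may have many solutions. The channels may be rank deficient. With single-antenna receivers, only the $n$ noise powers need to be generic.

\begin{corollary}\label{cor:channel}
Fix the weights, power constraints and noise covariances. The conclusions of Proposition~\ref{prop:generic} hold for almost every tuple $(\bA_i,\bB_{ij})$. In a cellular network, they hold for almost every tuple $(\bH_{ib})$. In particular, they hold with probability one whenever the channels have a joint density.
\end{corollary}
\begin{IEEEproof}
Let $\uS^0$ be the given noise covariances, and let $\mathcal B$ be the set of channels for which \eqref{linear} fails for every $c>0$. This set is measurable by (D1) of Appendix A. For any $\uS$, let $T_{\uS}$ multiply all channels into receiver $i$ from the left by $(\bS_i^0)^{1/2}\bS_i^{-1/2}$. The instances $(\underline\bH,\uS)$ and $(T_{\uS}\underline\bH,\uS^0)$ have the same objective and the same iterates $\uX^k$. By Proposition~\ref{prop:generic}, for each $\underline\bH$ we have $T_{\uS}\underline\bH\notin\mathcal B$ for almost every $\uS$. By Fubini's theorem, $T_{\uS}^{-1}\mathcal B$ is null for some $\uS$. Since $T_{\uS}$ is an invertible linear map, $\mathcal B$ is null.
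\end{IEEEproof}

\begin{remark}[Timesharing and Extrapolation]
Inequality \eqref{linear} concerns a single step from an arbitrary feasible point. So any feasible scheme that never decreases $f_o$, and takes a step of Algorithm 1 at bounded intervals, also converges linearly in objective value. The other steps may be those of Algorithm 2, or extrapolated steps that are rejected if they decrease $f_o$.
\end{remark}

\begin{remark}[Other Constraints]
Proposition~\ref{prop:generic} does not extend to all convex sets. Take $f_o(x)=|x|^2/\sigma^2$ on $\{x\in\mathbb C:|x|^2+(\Im x)^{2N}\le1\}$, with $N\ge2$. Algorithm 1 moves to the boundary point whose outer normal is parallel to $x^k$. In the open first quadrant, the slope $t_k=\Im x^k/\Re x^k$ thus satisfies $t_k=t_{k+1}(1+N(\Im x^{k+1})^{2N-2})$. The error is $\Theta(k^{-N/(N-1)})$ for every $\sigma^2$. This also shows that the exponent one is optimal in the ratio case.
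\end{remark}

\section{Extension to Nonhomogeneous Quadratic Transform}\label{sec:NQT}

Algorithm 2 does not solve the transmit subproblem exactly, so the conditioning of that subproblem now matters. Assume per-BS constraints. At a stationary point, the multipliers $\eta_b\ge0$ are unique and satisfy
\begin{equation}\label{KKT}
(\bD_i+\eta_{b(i)}\bI)\bX_i=\omega_i\bA_i^\hh\bY_i\bOm_i.
\end{equation}
Call the point \emph{regular} if $\bD_i+\eta_{b(i)}\bI\succ\bm0$ for all $i$.

\begin{proposition}\label{prop:NQT}
Consider the ratio case or the log case under per-BS constraints.
\begin{enumerate}
\item[(a)] Suppose that Algorithm 1 satisfies \eqref{linear} on the instance. If a sequence $\uX^k$ generated by either algorithm has a regular limit point, then both $f^k$ and $\uX^k$ converge at a geometric rate.
\item[(b)] With a single BS, every stationary point with $f_o>0$ is regular.
\item[(c)] In a cellular network, for almost every channel, every local maximizer is regular.
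\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix C.
\end{IEEEproof}

Together with Corollary~\ref{cor:channel}, this proves the claims about Algorithm 2 in the introduction. It also gives linear convergence of the WMMSE beamformers themselves in the same situations.

\begin{remark}
Regularity cannot be dropped from (a) for Algorithm 2. Take three single-antenna links with unit budgets, the third having zero direct gain, so that
\begin{equation*}
f_o=\frac{|x_1|^2}{s_1+|x_2|^2}+\frac{|x_2|^2}{s_2+|x_3|^2}.
\end{equation*}
Let the noise powers satisfy the open condition $0<s_1^2-s_2<1$, and put $w=(s_1^2-s_2)^{1/2}$. Use a large constant $\lambda$, and start from $x_1=1$, $x_2\in(0,1]$ and $x_3\in(w,1]$. Then $x_1$ stays equal to $1$, and
\begin{align*}
x_2&\leftarrow\min\Big\{1,\,x_2+\frac{x_2}{\lambda}\Big[\frac1{s_2+x_3^2}-\frac1{(s_1+x_2^2)^2}\Big]\Big\},\\
x_3&\leftarrow x_3-\frac{x_3x_2^2}{\lambda(s_2+x_3^2)^2}.
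\end{align*}
So $x_3$ decreases to a limit $w_\infty$, and $x_2\to0$ if $w_\infty\ge w$. The starting points with $w_\infty<w$ form a nonempty open set. So do those with $w_\infty>w$: near a point with $x_2=0$ and $x_3>w$, the variable $x_2$ contracts geometrically and $x_3$ moves by $O(x_2^2)$ in total. By connectedness, some starting point has $w_\infty=w$. On its orbit $x_2^{k+1}/x_2^k\to1$, so the steps of $x_3$ do not decay geometrically. By \eqref{increase}, neither does $f^\infty-f^k$.
\end{remark}

\section{Conclusion}

The quadratic transform and WMMSE converge faster than $1/k$ on every instance, and no larger exponent is valid for all instances. Under power constraints, the instances with sublinear convergence form a null set. On all other instances the convergence is linear from every starting point. We leave two questions open: how the contraction factor scales with the network size and the signal-to-noise ratio, and whether a random starting point almost surely avoids saddle points.

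\section*{Appendix A\\Proof of Proposition \ref{prop:all}}

We call a set or map \emph{definable} if it is globally subanalytic. The following facts are standard; see \cite{vdDM} for (D1)--(D3).
\begin{enumerate}
\item[(D1)] Semialgebraic sets are definable. So is the restriction of an analytic function to a compact semialgebraic subset of its domain. Anything described from definable objects by Boolean operations and quantifiers over the reals is definable.
\item[(D2)] Definable sets and maps admit finite decompositions into analytic cells. In particular, a definable set is measurable, and it is null if its interior is empty. It has finitely many components, each connected by piecewise analytic paths. A definable map on an open set is analytic on a dense open subset.
\item[(D3)] A definable family of nonempty sets has a definable selection.
\item[(D4)] Let $h(s,t)$ be a bounded definable map on $(0,1)\times\mathcal O$, with $\mathcal O$ nonempty and open. There are an integer $p\ge1$, an $s_0>0$ and a nonempty open $\mathcal O'\subset\mathcal O$ such that $h(s^p,t)$ extends analytically from $(0,s_0)\times\mathcal O'$ to $(-s_0,s_0)\times\mathcal O'$. The parameter $t$ may be absent.
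\end{enumerate}
Fact (D4) is Paw\l ucki's Puiseux theorem with parameters \cite{Pawlucki}, applied after (D2). The next lemma is a form of the \L ojasiewicz inequality \cite{BDL}.

\begin{lemma}\label{lem:Loj}
Let $F(\uX,\bu)$ be analytic near a product $\cX\times\cK$ of compact semialgebraic sets. Let $\bg=\nabla_{\bu}F$, and let $\Gamma$ be the set of pairs for which $\uX$ maximizes $F(\cdot,\bu)$ on $\cX$. Along every differentiable path in $\Gamma$,
\begin{equation}\label{envelope}
\frac{d}{dt}F(\uX(t),\bu(t))=\langle\bg,\bu'(t)\rangle.
\end{equation}
The set $\cV_F=F(\Gamma\cap\{\bg=\bm0\})$ is finite. If it is nonempty, then $\|\bg\|^2\ge c\dist(F,\cV_F)^{1+\alpha}$ on $\Gamma$ for some $\alpha\in(0,1)$.
\end{lemma}
\begin{IEEEproof}
The function $t'\mapsto F(\uX(t'),\bu(t))$ is maximal at $t'=t$, which gives \eqref{envelope}. Hence $F$ is constant on each component of $\Gamma\cap\{\bg=\bm0\}$, and $\cV_F$ is finite.

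The set $\Gamma$ is compact, and we may assume that $\dist(F,\cV_F)$ is not identically zero on it. For small $\rho>0$, let $h(\rho)>0$ be the minimum of $\|\bg\|$ over the points of $\Gamma$ with $\dist(F,\cV_F)\ge\rho$. The claim is clear unless $h(\rho)\to0$ as $\rho\to0$. In that case, (D3) and (D4) give a path of minimizers that is analytic in $s=\rho^{1/p}$.

Let $\nu\ge1$ be the order of vanishing of $\bg$ on this path at $s=0$. Then $F|_{s=0}\in\cV_F$, and \eqref{envelope} gives $s^p\le|F-F|_{s=0}|=O(s^{\nu+1})$. Thus $h(\rho)\ge c\rho^{\nu/p}$ with $\nu/p<1$. Since $\dist(F,\cV_F)$ is bounded, the claim follows.
\end{IEEEproof}

Apply the lemma on $\cX\times\cX$ to the function that defines the forward-backward envelope \cite{FBE},
\begin{equation*}
F(\uX',\uX)=f_o(\uX)+\langle\nabla f_o(\uX),\uX'-\uX\rangle-L\|\uX'-\uX\|^2.
\end{equation*}
Its maximizer $\uX'$ satisfies $\|\uX'-\uX\|=r(\uX)$. Its gradient in $\uX$ is $(\nabla^2f_o(\uX)+2L\bI)(\uX'-\uX)$. This has norm at most $3Lr(\uX)$ and vanishes exactly at stationary points, so $\cV_F=\cV$.

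The surrogates of both algorithms dominate $F(\cdot,\uX^k)$. With $F^k=\max_{\cX}F(\cdot,\uX^k)$, we obtain
\begin{equation}\label{residual}
f^{k+1}-f^k\ge F^k-f^k\ge Lr(\uX^k)^2\ge c\,\Delta(F^k)^{1+\alpha}.
\end{equation}
Also $\Delta(f^k)\le\Delta(F^k)+f^{k+1}-f^k$, and $f^{k+1}-f^k$ is bounded. This proves \eqref{gain}. We now deduce (a)--(c) from \eqref{gain}, allowing $\alpha=0$ for later use.

(a) By \eqref{gain}, $\Delta(f^k)\to0$, so $f^\infty\in\cV$. For large $k$, the error $e_k=f^\infty-f^k$ equals $\Delta(f^k)$, and $e_{k+1}\le e_k-ce_k^{1+\alpha}$. If $\alpha=0$, this is linear convergence. If $\alpha>0$, it gives $e_{k+1}^{-\alpha}\ge e_k^{-\alpha}+c\alpha$ as long as the errors are nonzero.

(b) The set $\{t:\rho\le\Delta(t)<2\rho\}$ is covered by $2|\cV|$ intervals of length $\rho$. By \eqref{gain}, it contains $f^k$ for at most $2|\cV|(1+\rho^{-\alpha}/c)$ indices. Summing over $\rho=\epsilon,2\epsilon,4\epsilon,\ldots$, up to the maximum of $\Delta\circ f_o$, gives $C\epsilon^{-\alpha}$. For $\alpha=0$ it gives $C\log(1/\epsilon)$. Next, by \eqref{residual}, at most $|\cV|(1+2\rho/(L\epsilon^2))$ iterates have both $\Delta(f^k)<\rho$ and $r(\uX^k)\ge\epsilon$. Take $\rho=\epsilon^{2/(1+\alpha)}$ and add the bound on the number of iterates with $\Delta(f^k)\ge\rho$.

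(c) The Cauchy--Schwarz inequality gives
\begin{equation*}
\sum_{j=k}^{2k-1}(f^{j+1}-f^j)^{1/2}\le(ke_k)^{1/2}.
\end{equation*}
Since $\alpha<1$, the right side is summable over $k=1,2,4,\ldots$. By \eqref{increase}, $\bu^k$ converges under Algorithm 1. Likewise $\uX^k$, and hence $\bu^k$, converges under Algorithm 2. The rates are geometric if $\alpha=0$. Finally, $r(\uX^k)\to0$ by \eqref{residual}.\hfill$\blacksquare$

\section*{Appendix B\\Proof of Proposition \ref{prop:generic}}

Restrict $\uS$ to a closed ball of positive definite tuples; countably many such balls cover all tuples. Fix $\cK$ for this ball, and define $\Gamma$ and $\bg$ as in Lemma~\ref{lem:Loj} with $F=f_q$. The pairs in $\Gamma$ with $\bg=\bm0$ are exactly the pairs $(\uX,\cU(\uX))$ with $\uX$ stationary. We call them \emph{critical}.

The noise enters $f_q$ only through the term $-\langle\uS,\uQ\rangle$, where
\begin{equation*}
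\bm Q_i=\omega_i\bY_i\bY_i^\hh.
\end{equation*}
In particular, $\Gamma$ does not depend on $\uS$. Tuples of unitary matrices $\bO_i$ act linearly by
\begin{equation*}
(\bX_i,\bY_i,\bOm_i)\mapsto(\bX_i\bO_i,\ \bY_i\bO_i,\ \bO_i^\hh\bOm_i\bO_i).
\end{equation*}
This action preserves $\cX$, $\cK$, $\Gamma$, $f_q$ and $\|\bg\|$. For an infinitesimal generator $\xi$ of the action, \eqref{envelope} therefore gives
\begin{equation}\label{gauge}
\langle\bg,\xi\bu\rangle=0\quad\text{on }\Gamma.
\end{equation}

The noise is not coupled to $\uOm$, so this variable needs a separate estimate. The elimination of $\uX$ in the next proof also appears in \cite{EFP}.

\begin{lemma}\label{lem:weight}
In the log case, let $(\uX^0,\uY^0,\uOm^0)$ be critical. For all $\uX\in\cX$ and $(\uY^0,\uOm)\in\cK$,
\begin{equation}\label{weight}
f_q(\uX,\uY^0,\uOm)\le f_q(\uX^0,\uY^0,\uOm^0)-c\|\uOm-\uOm^0\|^2.
\end{equation}
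In both cases, two critical pairs with the same $\uQ$, possibly for different $\uS$, have their auxiliary variables $\bu$ in the same orbit.
\end{lemma}
\begin{IEEEproof}
Slater's condition holds for \eqref{power}, so $\uX^0$ has multipliers $\eta_r\ge0$. With $\bK_i=\bD_i+\sum_r\eta_r\bC_{ri}\succeq\bm0$, they satisfy $\bK_i\bX_i^0=\omega_i\bA_i^\hh\bY_i^0\bOm_i^0$. Bound $f_q(\uX,\uY^0,\uOm)$ from above by the Lagrangian with these multipliers. Its unconstrained maximum in $\bX_i$ is attained at $\bX_i^0(\bOm_i^0)^{-1}\bOm_i$.

Put $\bW_i=\bOm_i^2$ and $\bW_i^0=(\bOm_i^0)^2$. By \eqref{own}, $(\bX_i^0)^\hh\bK_i\bX_i^0=\omega_i(\bW_i^0-\bI)$. The maximum of the Lagrangian is therefore a constant plus
\begin{equation*}
\sum_i\omega_i\big[\log\det\bW_i-\tr\big(\bW_i(\bW_i^0)^{-1}\big)\big].
\end{equation*}
This function is strongly concave on the relevant compact range and is maximal at $\bW_i=\bW_i^0$. There the bound equals $f_q(\uX^0,\uY^0,\uOm^0)$. Since the matrix square root is Lipschitz on that range, \eqref{weight} follows.

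Changing $\uS$ adds the same constant to both sides of \eqref{weight}. So $\uY^0$ determines $\uOm^0$, whatever the noise. Finally, $\uQ$ determines $\uY$ up to the unitary action.
\end{IEEEproof}

\begin{lemma}\label{lem:key}
For almost every $\uS$, there is $c>0$ such that $\|\bg\|^2\ge c\,\Delta(f_q)$ on $\Gamma$.
\end{lemma}
\begin{IEEEproof}
The set of $\uS$ for which this fails is definable. By (D2), it suffices to rule out that it contains a nonempty open set $\mathcal O$. Suppose it does.

\emph{Step 1: An analytic family of violations.} By (D3), there is a definable family $(\uX,\bu)(s,\uS)\in\Gamma$ on $(0,1)\times\mathcal O$ with $\|\bg\|^2<s\Delta(f_q)$. Let $\uY^0(\uS)$ be the limit of $\uY$ as $s\to0$. Replace each pair, definably, by a point of its orbit that minimizes $\|\uY-\uY^0\|$. The limit of $\uY$ is unchanged, and the first-order condition of this minimization says that
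\begin{equation}\label{align}
(\bY_i^0)^\hh\bY_i\ \text{is Hermitian for every }i.
\end{equation}
By (D4), after replacing $s$ by $s^p$ and shrinking $\mathcal O$, the family is analytic in $(s,\uS)$ up to $s=0$. A superscript $0$ denotes the value at $s=0$.

The pair $(\uX^0,\bu^0)$ is critical, so its value $v(\uS)$ is a stationary value. With $\Psi=f_q-v$, we obtain
\begin{equation}\label{violate}
\|\bg\|^2<s^p|\Psi|\quad\text{for small }s>0.
\end{equation}
By \eqref{envelope}, $\partial_s\Psi=\langle\bg,\partial_s\bu\rangle$. Since $\Psi\not\equiv0$, neither $\bg$ nor $\bu-\bu^0$ vanishes identically. Let $s^\mu$ and $s^\nu$ be the highest powers of $s$ that divide $\bu-\bu^0$ and $\bg$, respectively, as analytic functions of $(s,\uS)$. Write
\begin{equation*}
\bu=\bu^0+s^\mu\bu^1+O(s^{\mu+1}).
\end{equation*}
Shrink $\mathcal O$ so that both leading coefficients vanish nowhere and the map $\uS\mapsto\uQ^0$ has constant rank.

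The function $\Psi$ and its derivatives in $\uS$ are divisible by $s^{\mu+\nu}$. Hence \eqref{violate} gives $2\nu\ge p+\mu+\nu$, so that
\begin{equation}\label{orders}
\nu\ge\mu+1.
\end{equation}
We will derive the contradiction $\bu^1=\bm0$.

\emph{Step 2: Differentiating in the noise.} Let $\partial_E$ denote the derivative in $\uS$ along a Hermitian tuple $\uE$. By \eqref{envelope}, the total derivative of $f_q$ along the family is $\langle\bg,\partial_E\bu\rangle-\langle\uE,\uQ\rangle$. At $s=0$ this gives $\nabla v=-\uQ^0$. Subtracting the two identities yields
\begin{equation}\label{tilt}
\langle\uE,\uQ-\uQ^0\rangle=\langle\bg,\partial_E\bu\rangle+O(s^{\mu+\nu}).
\end{equation}
The right side is $O(s^\nu)$ for every $\uE$. By \eqref{orders}, the coefficient of $s^\mu$ in $\uQ-\uQ^0$ vanishes:
\begin{equation*}
\bY_i^0(\bY_i^1)^\hh+\bY_i^1(\bY_i^0)^\hh=\bm0.
\end{equation*}
Take the inner product with $\bY_i^1(\bY_i^0)^\hh$. The matrix $(\bY_i^1)^\hh\bY_i^0$ is Hermitian by \eqref{align}, so the result is $\|(\bY_i^1)^\hh\bY_i^0\|^2+\|\bY_i^1(\bY_i^0)^\hh\|^2=0$. In particular,
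\begin{equation}\label{perp}
(\bY_i^1)^\hh\bY_i^0=\bm0.
\end{equation}

\emph{Step 3: Directions that raise the rank.} Fix $\uS\in\mathcal O$, and take the constant direction $\bE_i=\bY_i^1(\bY_i^1)^\hh$ evaluated at this $\uS$. By \eqref{perp}, $\bE_i\bY_i^0=\bm0$. The Hessian of $v$ is symmetric, so for every direction $\uE'$,
\begin{align*}
\langle\uE',\partial_E\uQ^0\rangle&=\langle\uE,\partial_{E'}\uQ^0\rangle\\&=2\sum_i\omega_i\langle\bE_i\bY_i^0,\partial_{E'}\bY_i^0\rangle=0.
\end{align*}
Thus $\partial_E\uQ^0=\bm0$. By the constant rank theorem, there is a smooth curve through $\uS$, with velocity $\uE$, on which $\uQ^0$ is constant. By Lemma~\ref{lem:weight}, $\bu^0$ stays in one orbit along this curve.

An orbit of a compact Lie group is an embedded submanifold. Hence $\partial_E\bu^0=\xi\bu^0$ for some generator $\xi$, and so $\partial_E\bu=\xi\bu+O(s^\mu)$. By \eqref{gauge}, the right side of \eqref{tilt} is $O(s^{\mu+\nu})$. By \eqref{perp}, its left side is
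\begin{equation*}
\sum_i\omega_i\|(\bY_i^1)^\hh\bY_i\|^2=s^{2\mu}\sum_i\omega_i\|(\bY_i^1)^\hh\bY_i^1\|^2+O(s^{2\mu+1}).
\end{equation*}
Now \eqref{orders} forces $\uY^1=\bm0$. This finishes the ratio case.

\emph{Step 4: The weight matrices.} In the log case, we now have $\uY-\uY^0=O(s^{\mu+1})$, $\bg=O(s^{\mu+1})$ and $\Psi=O(s^{2\mu+1})$. Taylor's formula in $\uY$ gives
\begin{align*}
f_q(\uX,\uY^0,\uOm)&=f_q(\uX,\uY,\uOm)+O(s^{2\mu+2})\\&=v+O(s^{2\mu+1}).
\end{align*}
Comparing with \eqref{weight} shows that $\|\uOm-\uOm^0\|^2=O(s^{2\mu+1})$. Hence $\uOm^1=\bm0$, and $\bu^1=\bm0$.
\end{IEEEproof}

To prove the proposition, fix $\uS$ as in Lemma~\ref{lem:key}. The pair $(\uX^{k+1},\bu^k)$ lies in $\Gamma$, and its value $\varphi=f_q(\uX^{k+1},\bu^k)$ satisfies $f^k\le\varphi\le f^{k+1}$. By \eqref{concave} and Lemma~\ref{lem:key}, $f^{k+1}-\varphi\ge c\Delta(\varphi)$. Therefore
\begin{equation*}
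\Delta(f^k)\le\Delta(\varphi)+\varphi-f^k\le C(f^{k+1}-f^k),
\end{equation*}
which is \eqref{linear}. Parts (a) and (b) are the case $\alpha=0$ of the argument in Appendix A.\hfill$\blacksquare$

\section*{Appendix C\\Proof of Proposition \ref{prop:NQT}}

\emph{Part (a).} Let $\uX^*$ be the regular limit point, and let $\bu^*=\cU(\uX^*)$. By regularity, $\uX^*$ is the unique maximizer of $f_q(\cdot,\bu^*)$ on $\cX$. For Algorithm 1, Proposition~\ref{prop:all}(c) gives $\bu^k\to\bu^*$, and so $\uX^k\to\uX^*$. For Algorithm 2, the same proposition gives $\uX^k\to\uX^*$ directly.

Let $\uX\in\cX$ be near $\uX^*$, let $\bu=\cU(\uX)$, and let $\uX^+$ maximize $f_q(\cdot,\bu)$ on $\cX$. Then $\uX^+$ is near $\uX^*$. Its multipliers are
\begin{equation*}
\eta_b=\frac1{2P_b}\sum_{i:b(i)=b}\langle\nabla_{\bX_i}f_q(\uX^+,\bu),\bX_i^+\rangle,
\end{equation*}
so they are near those of $\uX^*$. Hence $\bD_i+\eta_{b(i)}\bI\succeq\kappa\bI$ for a fixed $\kappa>0$. Strong concavity of the Lagrangian gives
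\begin{equation}\label{growth}
S:=f_q(\uX^+,\bu)-f_o(\uX)\ge\kappa\|\uX^+-\uX\|^2.
\end{equation}
Together with \eqref{linear}, this proves the claim for Algorithm 1.

For Algorithm 2, \eqref{concave} and the Lipschitz continuity of $\cU$ give $f_o(\uX^+)-f_q(\uX^+,\bu)\le C\|\uX^+-\uX\|^2$. With \eqref{linear} and \eqref{growth}, we obtain $\Delta(f_o(\uX))\le CS$. By concavity of $f_q(\cdot,\bu)$, we also have $\langle\nabla f_o(\uX),\uX^+-\uX\rangle\ge S$. For $\tau=\min\{1,\kappa/(2\lambda_+)\}$, it follows that
\begin{equation*}
f_t\big(\uX+\tau(\uX^+-\uX)\,\big|\,\uX\big)-f_o(\uX)\ge\tau S-\frac{\lambda_+\tau^2S}{\kappa}\ge\frac{\tau S}2.
\end{equation*}
So Algorithm 2 satisfies \eqref{linear} for all large $k$, with a smaller constant. Now apply \eqref{increase}.

\emph{Part (b).} If $f_o>0$, then some $\bY_i$ is nonzero. By \eqref{radial}, $2\eta_1P_1=\langle\nabla f_o(\uX),\uX\rangle>0$.

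\emph{Part (c).} We use the notation of Appendix B and one more lemma.

\begin{lemma}\label{lem:finite}
In a cellular network, for almost every channel, the values of $\bu$ at critical pairs form finitely many orbits.
\end{lemma}
\begin{IEEEproof}
First fix the channel and vary the noise. By (D2), outside a null set of $\uS$, the finite set $\cV$ is given locally by analytic functions $v_1,\ldots,v_J$. Suppose that, on an open set of $\uS$, some critical pair has $\uQ\notin\{-\nabla v_1,\ldots,-\nabla v_J\}$. Select such a pair by (D3). On a smaller open set it is analytic and has the value $v_j$ for a fixed $j$. Then \eqref{envelope} gives $\uQ=-\nabla v_j$, a contradiction. So for almost every $\uS$ there are finitely many values of $\uQ$, and Lemma~\ref{lem:weight} applies. The proof of Corollary~\ref{cor:channel} transfers the statement to almost every channel.
\end{IEEEproof}

Suppose that a local maximizer $\uX$ is not regular, and let $\bu=\cU(\uX)$. There is a link $i$, served by $b=b(i)$, with $\eta_b=0$ and $\mathcal N=\ker\bD_i\ne\{\bm0\}$. We show that each of two cases occurs only on a null set of channels.

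\emph{Case 1: BS $b$ uses full power, and the columns of $\bX_j$ are orthogonal to $\ker\bD_j$ for every link $j$ that it serves.} With $\dagger$ denoting the pseudoinverse, \eqref{KKT} gives
\begin{equation*}
P_b=\sum_{j:b(j)=b}\|\omega_j\bD_j^\dagger\bA_j^\hh\bY_j\bOm_j\|^2.
\end{equation*}
The right side depends only on the channel and the orbit of $\bu$. Since $\eta_b=0$, the point $\uX$ remains stationary when $P_b$ is replaced by any larger integer. Apply Lemma~\ref{lem:finite} to these countably many problems. For almost every channel, Case 1 can then occur for only countably many $P_b$. So it occurs on a null set of pairs $(\underline\bH,P_b)$. Multiplying the channels from BS $b$ by $t>0$, and dividing $P_b$ by $t^2$, preserves Case 1. The set of channels is therefore null for each fixed $P_b$.

\emph{Case 2: Otherwise.} Let $j$ be served by $b$, and add to $\bX_j$ a small matrix with columns in $\ker\bD_j$. By \eqref{fqX} and \eqref{KKT}, this leaves $f_q(\cdot,\bu)$ unchanged. If the new point $\uX'$ is feasible, then $f_o(\uX')\ge f_q(\uX',\bu)=f_o(\uX)$. Local maximality forces equality. Hence $\cU(\uX')=\bu$, and $\uX'$ is again a local maximizer. If BS $b$ uses full power, such a change can reduce its power, because we are not in Case 1. We may thus assume that its constraint is slack.

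Define $\bN_{lj}=\bX_l^\hh\bH_{j,b(l)}^\hh\bY_j$ for $l\ne j$, and $\bN_{jj}=-\bOm_j^{-1}$. Using \eqref{own} in the log case, the optimality conditions for $\bY_j$ and $\bX_i$ become
\begin{align}
\bS_j\bY_j+\sum_l\bH_{j,b(l)}\bX_l\bN_{lj}&=\bm0,\label{optY}\\
\sum_j\omega_j\bH_{jb}^\hh\bY_j\bN_{ij}^\hh&=\bm0.\label{optX}
\end{align}
Replace $\bX_i$ by $\bX_i+\bv\bm a^\hh$, where $\bv\in\mathcal N$ and $\bm a$ is small. As just shown, $\bu$ is unchanged. The matrices $\bN_{lj}$ are also unchanged, because $\bY_j^\hh\bH_{jb}\bv=\bm0$ for $j\ne i$. So \eqref{optY} gives $\bH_{jb}\bv\bm a^\hh\bN_{ij}=\bm0$ for all small $\bm a$. Therefore
\begin{equation}\label{kernel}
\bH_{jb}\,\mathcal N=\{\bm0\}\quad\text{for all }j\in\mathcal J:=\{j:\bN_{ij}\ne\bm0\}.
\end{equation}
Note that $i\in\mathcal J$.

For almost every channel, every vertical stack of the matrices $\bH_{jb}$ over a set of receivers has full rank. The stack over $\mathcal J$ has a nonzero kernel, so it has full row rank. Then \eqref{optX} gives $\bY_j\bN_{ij}^\hh=\bm0$ for all $j$. For $j=i$, this means $\bY_i=\bm0$. For $j\ne i$, it reads $\bY_j\bY_j^\hh\bH_{jb}\bX_i=\bm0$, and so $\bN_{ij}=\bm0$.

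Link $i$ thus contributes nothing to the optimality conditions of the other links. Since $\eta_b=0$, deleting it leaves a critical pair of the smaller network. By Lemma~\ref{lem:finite}, for almost every choice of the channels into the receivers $j\ne i$, the matrix $\bD_i=\sum_{j\ne i}\bH_{jb}^\hh\bm Q_j\bH_{jb}$ takes one of finitely many values determined by those channels. (If $n=1$, then $\bD_i=\bm0$.) So $\mathcal N$ is one of finitely many nonzero subspaces that do not depend on $\bH_{ib}$. By \eqref{kernel}, $\bH_{ib}$ vanishes on $\mathcal N$. This restricts $\bH_{ib}$ to a null set, and Fubini's theorem completes the proof.\hfill$\blacksquare$

\end{document}
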